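\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\HGC}{\mathrm{HGC}_{1,n}}
\newcommand{\fHGC}{\mathrm{fHGC}_{1,n}}
\newcommand{\Graphs}{\mathsf{Graphs}_n}
\newcommand{\fGraphs}{\mathsf{fGraphs}_n}
\newcommand{\Pois}{\mathsf{Pois}}
\newcommand{\hoe}{\mathsf{hoe}}
\newcommand{\Br}{\mathsf{Br}}
\newcommand{\Tpoly}{T_{\rm poly}}
\newcommand{\Dpoly}{D_{\rm poly}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fc}{\mathfrak{c}}
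\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Map}{\mathrm{Map}}
\DeclareMathOperator{\str}{str}

\begin{document}
\title{Removing the Shoikhet corrections from the Gerstenhaber structure on the homology of knot spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hochschild complex of the $n$-Poisson operad computes the rational homology of the space of long knots in $\R^n$ modulo immersions. Willwacher described its homotopy Gerstenhaber structure on hairy graphs by an infinite series of corrections to the standard operations, with coefficients not known in closed form. We show that all corrections can be removed if and only if $n$ is even. For odd $n$ they can be removed from every operation that does not involve the line graph, and we give a closed formula for the whole Gerstenhaber structure on homology. For all $n\geq 4$ it follows that hairy graphs with the standard Lie bracket model a double delooping of the space of long knots.
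\end{abstract}

\maketitle

\section{Introduction}

Fix $n\geq 2$, and let $\Pois_n$ be the operad of commutative algebras with a Poisson bracket of degree $1-n$. Its Hochschild complex $CH(\Pois_n)$ is a homotopy Gerstenhaber algebra. For $n\geq 4$ the Gerstenhaber algebra $HH(\Pois_n)$ is the reduced rational homology of the space of long knots in $\R^n$ modulo immersions \cite{LTV,Moriya,ST}. Turchin \cite{Turchin} identified the underlying vector space with the homology of a complex of graphs with hairs, through a Hochschild--Kostant--Rosenberg isomorphism
\[
\Phi\colon H(\fHGC)\longrightarrow HH(\Pois_n).
\]

The complex $\fHGC$ is a strict dg Gerstenhaber algebra in its own right. The product is disjoint union, and the bracket attaches one hair of one graph to a vertex of the other. We call this the \emph{standard} structure, and we write $\HGC$ for the dg Lie algebra of connected graphs. The known comparison with the Hochschild complex uses a more complicated structure.

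\begin{thm}[Willwacher \cite{W}]\label{thm:W}
Shoikhet's universal $L_\infty$ structure on multivector fields induces an $L_\infty$ structure on hairy graphs. It extends to a homotopy Gerstenhaber structure $\fHGC'$ that is quasi-isomorphic to $CH(\Pois_n)$.
\end{thm}

Fresse, Turchin and Willwacher \cite{FTW} later showed that for $n\geq4$ the connected part $\HGC'$ is a rational model of the derived mapping space $M_n=\Map^h(\mathsf D_1,\mathsf D_n)$ of little discs operads. For maps out of $\mathsf D_m$ with $m\geq 2$ their model has the standard bracket, but for $m=1$ they use the Shoikhet structure, as does \cite{Wpre}. This structure adds to the standard bracket an infinite sum over directed acyclic graphs, for whose coefficients no closed formula is known. It was shown in \cite{W} that the added terms change the bracket on homology when $n$ is odd.

We determine which of these corrections are needed. For even $n$ none of them is.

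\begin{thm}\label{thm:even}
Let $n\geq 2$ be even. Over $\Q$, the homotopy Gerstenhaber algebra $CH(\Pois_n)$ is quasi-isomorphic to $\fHGC$ with its standard structure. The quasi-isomorphism can be chosen to induce $\Phi$ on homology.
\end{thm}

The statement for odd $n$ needs some notation. Let $L$ be the line graph, which has two hairs and no vertex. It vanishes by symmetry if $n$ is even. Let $\fh\subset\HGC$ be spanned by all other connected hairy graphs, and let $\nabla$ be the operation of adding a hair. Let $w_j$ be the operation that attaches $j$ hairs of a graph, in all ways, to the vertices of a new $j$-gon; its normalization is fixed in Section~\ref{sec:formality}. The \emph{wheeling operator} is
\begin{equation}\label{equ:wheeling}
\Upsilon=\exp\Big(-\sum_{k\geq 1}\frac{B_{2k}}{4k\,(2k)!}\,w_{2k}\Big),
\end{equation}
where the $B_{2k}$ are the Bernoulli numbers. On a given graph this is a finite sum. We denote by $\Upsilon_+x$ the part of $\Upsilon x$ in which every component still has a hair. For connected $x$ we denote by $\omega(x)=\Upsilon x-\Upsilon_+x$ the hairless part.

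\begin{thm}\label{thm:odd}
Let $n\geq 3$ be odd.
\begin{enumerate}
\item Give $H(\fHGC)$ the disjoint union product and the bracket defined on connected graphs by
\begin{equation}\label{equ:bracket}
[x,y]_\omega=[x,y],\qquad [L,x]_\omega=\nabla x-\nabla\omega(x),\qquad [L,L]_\omega=-2\nabla\omega(L)\qquad (x,y\in\fh).
\end{equation}
Then $\Phi\circ\Upsilon_+\colon H(\fHGC)\to HH(\Pois_n)$ is an isomorphism of Gerstenhaber algebras over $\Q$.
\item Over $\R$ there is an $L_\infty$ structure $\HGC^W$ on the complex $\HGC$, with binary bracket \eqref{equ:bracket}, whose restriction to $\fh$ is the standard dg Lie structure. If its operations are extended to $\fHGC$ by the Leibniz rule, then $\Phi\circ\Upsilon_+$ is induced by a quasi-isomorphism of homotopy Gerstenhaber algebras.
\end{enumerate}
\end{thm}

The structure $\HGC^W$ is written out in \eqref{equ:QW}. We do not obtain closed formulas for its operations of arity at least three that have $L$ among their arguments. These are determined recursively by Kontsevich's weights, and their values play no role in our other statements.

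All of our quasi-isomorphisms preserve the grading by \emph{complexity}, the number of edges minus the number of internal vertices. Here are the consequences for the Shoikhet structure and for the space $\Emb(\R,\R^n)$ of long knots.

\begin{cor}\label{cor:shoikhet}
There is a complexity preserving $L_\infty$ quasi-isomorphism over $\Q$ between the standard dg Lie algebra $\HGC$ and the Shoikhet $L_\infty$ algebra $\HGC'$ if and only if $n$ is even. In particular, for even $n\geq 4$ the standard dg Lie algebra $\HGC$ is a rational model of $M_n$.
\end{cor}

\begin{thm}\label{thm:knots}
Let $n\geq 4$ be of either parity. Let $F_n$ be the homotopy fiber of the evaluation map $M_n\to\mathsf D_n(2)\simeq S^{n-1}$, so that $\Omega^2F_n\simeq\Emb(\R,\R^n)$. Let $\fk_n\subset\HGC$ be spanned by the graphs of complexity at least three, together with the tripod if $n$ is even and the two-hair hedgehog if $n$ is odd. Then $\fk_n$, with the standard bracket, is a rational dg Lie model of $F_n$.
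\end{thm}

We also note two computational consequences.
\begin{itemize}
\item Turchin's Hodge degree \cite{Turchin} on $HH(\Pois_n)$ corresponds under $\Phi$ to the number of hairs. Hence, for even $n$, classes of Hodge degrees $i$ and $j$ have their product in Hodge degree exactly $i+j$ and their bracket in Hodge degree exactly $i+j-1$.
\item For every $n$, each product and bracket in $HH(\Pois_n)$ is an explicit finite sum of hairy graphs, in which only Bernoulli numbers enter. Examples are given in Section~\ref{sec:examples}.
\end{itemize}

The proof starts from a remark in \cite[Section 5.2]{W}: once graphs without hairs are admitted, Kontsevich's formality morphism can be used in place of Shoikhet's. The difficulty is to dispose of the hairless graphs again. They do not form an ideal, and Kontsevich's morphism produces them from hairy ones. We use the operation $K_f$ which deletes a hair and inserts a hairless graph $f$ at the vertex that carried it. Exponentiating $K_f$ gives a change of coordinates in which the hairless graphs split off as a direct factor. Only $L$ escapes this argument, because it has no vertex.

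The wheels are not new. They come from the Duflo--Kontsevich theorem \cite{K1,CVdB,CR1,LSX}, and for trivalent graphs and odd $n$ the multiplicativity of $\Phi\circ\Upsilon_+$ is the wheeling theorem of \cite{BLT}. The action of hairless graphs by insertion, without deleting a hair, is also well known. It was exponentiated in \cite{Wpre} in order to study the twisted hairy graph complexes in codimensions zero and one.

\subsection*{Structure of the paper}
Sections~\ref{sec:notation}--\ref{sec:formality} fix conventions and adapt known results on graph complexes and formality to our setting. The change of coordinates is constructed in Section~\ref{sec:main}, where Theorems~\ref{thm:even} and~\ref{thm:odd} are proved. Corollary~\ref{cor:shoikhet} and Theorem~\ref{thm:knots} are deduced in Section~\ref{sec:topology}, and Section~\ref{sec:examples} contains examples.

\section{Notation and homotopy algebras}\label{sec:notation}

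The ground field $\K$ is $\Q$ or $\R$, and differentials have degree $+1$. Commutators are graded, and tensor products follow the Koszul sign rule. For homotopy transfer, rectification and the inversion of $\infty$-quasi-isomorphisms we refer to \cite[Chapters 10 and 11]{LodV}.

The Hochschild complex $CH(\mathcal P)=\bigoplus_r\mathcal P(r)[-r]$ of a multiplicative dg operad $\mathcal P$ is an algebra over the braces operad $\Br$. We write $d_H$ for the Hochschild part of its differential. Let $\hoe_2$ be the minimal resolution of the Gerstenhaber operad. As in \cite{W} we fix a rational quasi-isomorphism $\hoe_2\to\Br$ for which the $L_\infty$ structure on $CH(\mathcal P)[1]$ is the Gerstenhaber bracket and the product on homology is the cup product; see \cite{DW}.

If $\fg$ is an $L_\infty$ algebra, we extend its operations as multiderivations to the non-unital symmetric algebra $S^+(\fg[-1])$. Together with the product they form a $\hoe_2$ structure, in which the other generating operations vanish.

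\subsection{$L_\infty$ algebras as vector fields}
We use the geometric language of \cite[Section 4]{K1}. A \emph{point} of a graded vector space $E$ is an element $\xi\in N\otimes E$ of degree one, where $N$ is a nilpotent graded commutative algebra of parameters. An $L_\infty$ structure on $E$ is determined by its \emph{curvature}
\[
\cQ(\xi)=\sum_{k\geq1}\frac1{k!}\ell_k(\xi,\dots,\xi),
\]
which is a formal vector field of degree one and square zero. A formal map $F(\xi)=\sum_{k\geq 1}\frac1{k!}F_k(\xi,\dots,\xi)$ is an $L_\infty$ morphism exactly if $dF_\xi(\cQ(\xi))=\cQ'(F(\xi))$.

\subsection{Descent to the rationals}
The following is a variant of Sullivan's descent argument \cite[Section 12]{Sullivan}.

\begin{lemma}\label{lem:descent}
Let $C,C'$ be two $L_\infty$ algebras, or two $\hoe_2$ algebras, over $\Q$. Suppose that they carry an additional grading by complexity, and that their homology is finite dimensional in each complexity and zero in complexity $\leq0$. If a rational isomorphism $\phi\colon H(C)\to H(C')$ is induced by a complexity preserving $\infty$-morphism over $\R$, then it is induced by one over $\Q$.
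\end{lemma}

\begin{proof}
Replace $C$ and $C'$ by minimal models. Let $X_c$ be the scheme of complexity preserving $\infty$-morphisms with linear part $\phi$ between their quotients by the parts of complexity $>c$. Only arities $\leq c$ occur, so $X_c$ is affine and of finite type over $\Q$. It is nonempty by assumption. Hence it is a torsor under the unipotent group $U_c$ of such automorphisms of the source with linear part the identity.

For $c'\geq c$ the image of $X_{c'}$ in $X_c$ is a torsor under the image of $U_{c'}$ in $U_c$. These closed subgroups decrease with $c'$ and therefore stabilize. Let $Y_c\subset X_c$ be the stable image. The maps $Y_{c+1}\to Y_c$ are surjective, and their fibers over rational points are torsors under unipotent groups over $\Q$. Such torsors have rational points. Starting with the point $Y_0$ we can thus choose a compatible sequence of rational points, which is the required morphism.
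\end{proof}

\section{Graph complexes and their evaluation}\label{sec:graphs}

\subsection{The complexes}
Our graphs have unnumbered internal vertices of degree $n$ and edges of degree $1-n$. They may in addition have either numbered external vertices of degree $0$, or hairs, that is, unnumbered free ends of edges, each of degree $1$. We allow all valences, multiple edges and tadpoles, and impose the usual orientation relations. We use the following spaces.
\begin{itemize}
\item $\fGraphs(r)$, for $r\geq0$, is spanned by the nonempty graphs with $r$ external vertices. These spaces form an operad. The suboperad $\Graphs$ is spanned by the graphs with an external vertex in each component.
\item $\ft$ is spanned by the connected graphs with any number $h\geq0$ of hairs. We shift degrees so that a graph with $v$ vertices and $e$ edges has degree $nv-(n-1)e+h-1$. We write
\[
\ft=\HGC\oplus G,\qquad \HGC=\K L\oplus\fh,\qquad \ft_0=\fh\oplus G,
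\]
where $G$ is spanned by the hairless graphs.
\item $\fHGC=S^+(\HGC[-1])\subset S^+(\ft[-1])$.
\end{itemize}
The standard bracket makes $\ft$ a graded Lie algebra, with subalgebras $\HGC$, $\fh$ and $\ft_0$. Let $\mu$ be the graph with one vertex and one hair, which we also regard as an element of $\Graphs(1)$. As in \cite[Section 5]{W}, the differential on hairy graphs and on $\fGraphs$ is
\[
\delta=\delta_1+[\mu,-],\qquad\text{where}\qquad \delta_1\mu+\tfrac12[\mu,\mu]=0,
\]
and $\delta_1$ inserts a pair of vertices joined by an edge into each internal vertex. The map
\[
\Phi\colon S^+(\ft[-1])\to CH(\fGraphs)
\]
turns hairs into univalent external vertices and averages, with signs, over their numberings. It is an injective chain map.

\begin{thm}[\cite{K2,LV}, {\cite[Sections 9 and 10]{Turchin}}]\label{thm:HKR}
The maps $\Pois_n\to\Graphs$ and $\Phi\colon\fHGC\to CH(\Graphs)$ are quasi-isomorphisms. The latter is already a quasi-isomorphism $(\fHGC,0)\to(CH(\Graphs),d_H)$.
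\end{thm}

Requiring internal vertices to be at least trivalent changes neither the homology of $\Graphs$ nor that of $\HGC$; see \cite[Section 3]{Wgrt} and \cite{KWZ}. In particular $H(\fHGC)$ is finite dimensional in each complexity and vanishes in complexity $\leq 0$. From now on we replace $CH(\Pois_n)$ by $CH(\Graphs)$, and we write $\fc=CH(\Graphs)[1]$.

We work with finite linear combinations of graphs. The complexes of series used in \cite{W,FTW} are obtained from $\HGC$, $\fHGC$ and $\fc$ by completing with respect to complexity. Since our morphisms preserve complexity, the results hold for both versions.

\subsection{Evaluation}
Let $V$ be a finite dimensional graded vector space with linear coordinates $z^a$ and a nondegenerate constant Poisson bracket of degree $1-n$. Let $R$ be the free graded commutative algebra on the Taylor coefficients of a generic power series $S$ of degree $n$, and put $A=R[[z]]$. Give $R$ the differential for which $S$ is a Maurer--Cartan element of the Lie algebra $A[n-1]$. Let $\Dpoly$ denote the $R$-linear multidifferential operators on $A$. Let $\Tpoly=A[p]$ denote the multivector fields, where $p_a$ has degree $1-|z^a|$ and stands for $\partial_a=\partial/\partial z^a$.

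To evaluate a graph, place $S$ at each internal vertex and let each edge act by the Poisson bidifferential operator, writing $p_a$ for a derivative that falls on a hair. This gives maps
\[
S^+(\ft[-1])\to\Tpoly,\qquad CH(\fGraphs)\to\Dpoly
\]
of Gerstenhaber algebras and of braces algebras, respectively. They take $\delta_1$ to the differential of $R$, the graph $\mu$ to the Maurer--Cartan vector field $Q=\{S,-\}$, and $\Phi$ to the usual Hochschild--Kostant--Rosenberg map. We recall why no information is lost.

\begin{lemma}\label{lem:faithful}
A linear combination of graphs that evaluates to zero for every $V$ is zero.
\end{lemma}

\begin{proof}
Given a graph $\Gamma$, take one coordinate for each half-edge, the two halves of an edge being conjugate. For a vertex $u$ let $m_u$ be the product of the coordinates at $u$. Ignoring differentials, specialize $S$ to $\sum_u\epsilon_um_u$, where $u$ runs over the internal vertices and the $\epsilon_u$ are free variables of suitable degrees. Now evaluate a graph $\Gamma'$. Insert the monomials $m_u$ of the external vertices of $\Gamma$ as arguments or, in the hairy case, take the coefficient of the product of the $p_a$ belonging to the hairs of $\Gamma$. At $z=0$ the coefficient of $\prod_u\epsilon_u$ is the signed number of isomorphisms $\Gamma'\to\Gamma$. It is zero if $\Gamma'\not\cong\Gamma$, and it is nonzero if $\Gamma'=\Gamma$ does not vanish by symmetry.
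\end{proof}

Identities between graphical operations may therefore be checked after evaluation. This also fixes the signs in all such operations.

Let $\nabla=\sum_ap_a\partial^a$ be the derivation of $\Tpoly$, of degree $2-n$, that sends a function to its Hamiltonian vector field up to sign. Here the $\partial^a$ are constant vector fields, and we normalize by $\nabla S=Q$. On graphs $\nabla$ adds a hair to a vertex in all ways. For odd $n$ we have $\nabla^2=0$, and we normalize $L$ so that $[L,-]=\nabla$.

\section{Formality and wheels}\label{sec:formality}

In this section $\K=\R$.

\subsection{Recollection: Kontsevich's morphism twisted by a vector field}
Kontsevich \cite{K1} constructed an $L_\infty$ morphism $\mU\colon\Tpoly[1]\to\Dpoly[1]$ with $\mU_1=\Phi$; see \cite{CF} for graded $V$. Its components are sums $\sum_\Gamma c_\Gamma D_\Gamma$ over directed graphs. The type I vertices of $\Gamma$ receive the multivector fields, and the type II vertices are the slots of the resulting operator. The weight $c_\Gamma$ is the integral of a product of hyperbolic angle forms, one for each edge. The integral is taken over configurations of type I points in the upper half-plane and type II points on the real line, modulo real translations and dilations.

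Let $\Xi=(d\,\partial_bQ^a)$ be the de Rham differential of the Jacobian matrix of $Q$. Let $w_j$ be the contraction of multivector fields with the $j$-form $\str(\Xi^j)$, and define $\Upsilon$ by \eqref{equ:wheeling}. For the Chevalley--Eilenberg vector field of a Lie algebra, $\Upsilon$ is Duflo's operator $\det^{1/2}\big(\sinh(\mathrm{ad}/2)/(\mathrm{ad}/2)\big)$.

\begin{thm}[{\cite[Sections 7 and 8]{K1}}, \cite{MT,CVdB,CR1,CR2}]\label{thm:K}
Let $Q$ be a Maurer--Cartan vector field on $V$ with coefficients in a dg commutative algebra $R$, and let $\mU^Q$ be the twist of $\mU$ by $Q$.
\begin{enumerate}
\item $\mU_k(Q,\dots,Q)=0$ for $k\geq2$.
\item $\mU_1^Q=\Phi\circ\Upsilon$.
\item The map $\mU_1^Q$ takes products to cup products up to a chain homotopy. The homotopy is a sum over Kontsevich graphs, with weights independent of $R$, $V$ and $Q$.
\end{enumerate}
\end{thm}

\subsection{The graphical version}
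For $Q=\{S,-\}$ the operator $w_j$ is the evaluation of the operation on graphs described in the introduction. It preserves degree and complexity.

\begin{prop}\label{prop:graphformality}
There is a complexity preserving $L_\infty$ morphism
\[
\mU^\mu\colon(\ft,\delta)\to CH(\fGraphs)[1]
\]
with linear part $\Phi\circ\Upsilon$, all of whose components take values in $\fc\oplus G$. Here $G$ is placed in arity zero. Moreover $\Phi\circ\Upsilon\colon S^+(\ft[-1])\to CH(\fGraphs)$ is a chain map which is multiplicative on homology.
\end{prop}

\begin{proof}
Applied to evaluations of graphs, $D_\Gamma$ gives the evaluation of a combination of graphs that does not depend on $V$: the hairs are reattached as prescribed by the edges of $\Gamma$. This preserves complexity. By Lemma~\ref{lem:faithful}, Kontsevich's formula defines an $L_\infty$ morphism on graphs for the differentials $\delta_1$ and $\delta_1+d_H$.

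We twist this morphism by $\mu$. Each additional argument $\mu$ lowers the arity of the output by one. The sums defining the twisted components are therefore finite, and so is the sum defining the homotopy in Theorem~\ref{thm:K}(3). By Theorem~\ref{thm:K} and Lemma~\ref{lem:faithful}, the image of $\mu$ is $\mu$, and the linear part has the stated properties.

It remains to locate the values. Suppose that $\Gamma$ has a component $C\neq\Gamma$ without type II vertices. The vector field that translates the points of $C$ horizontally, and fixes the other points, is annihilated by the angle form of every edge. It is nowhere tangent to the orbits of translations and dilations. The integrand is a form of top degree on the quotient, so it vanishes and $c_\Gamma=0$. Thus a contributing $\Gamma$ either has a type II vertex in each component, or is connected and has none. For connected arguments the output lies in $\fc$ in the first case and in $G$ in the second.
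\end{proof}

Since $\Phi$ is injective, $\Upsilon$ commutes with $\delta$. So do $\Upsilon_+$ and $\omega$, because $\delta$ preserves the number of hairs in each component.

\begin{lemma}\label{lem:nowheels}
If $n$ is even, then $\Upsilon$ is the identity.
\end{lemma}

\begin{proof}
The vector field $Q$ is Hamiltonian, so $\Xi$ takes values in the Lie algebra of endomorphisms of $V$ that preserve the Poisson tensor. This tensor has odd degree, and hence identifies the module $V$ with an odd shift of $V^*$. The element $\Xi$ has even total degree and acts on $V^*$ by minus its transpose. Therefore
\[
\str_V(\Xi^j)=-\str_{V^*}(\Xi^j)=-(-1)^j\str_V(\Xi^j).
\]
By Lemma~\ref{lem:faithful}, $w_j=0$ for even $j$.
\end{proof}

\section{Splitting off the hairless graphs, and proof of the main theorems}\label{sec:main}

We write a point of $\HGC$ as $\xi=\lambda L+x$, with $x$ a point of $\fh$. For odd $n$ the parameter $\lambda$ has the even degree $n-1$. For even $n$ we put $\lambda=0$.

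For $f\in G$ let $\rho_f$ be the operator on $\ft_0$ that inserts $f$ into a vertex and redistributes the edges and hairs of that vertex, in all ways. Its signs are fixed in Section~\ref{sec:K}. It preserves the number of hairs, and $\rho_f\mu=-\nabla f$ if $n$ is odd and $|f|=1$. The main theorems rest on the following statement.

\begin{prop}\label{prop:split}
There is a complexity preserving formal map $\Psi\colon\HGC\oplus G\to\ft$, defined over $\Q$ and with linear part the identity, which pulls the curvature of the dg Lie algebra $(\ft,\delta)$ back to
\begin{equation}\label{equ:Qtilde}
\widetilde\cQ(\xi,f)=\Big(\delta\xi+\tfrac12[\xi,\xi]-\lambda\rho_f(\mu+x),\ \ \delta f-\lambda\rho_ff\Big).
\end{equation}
In particular, $\ft_0$ is $L_\infty$ isomorphic to the product of $\fh$ and the abelian dg Lie algebra $G$.
\end{prop}

We first show how the theorems follow.

\begin{proof}[Proof of Theorems~\ref{thm:even} and~\ref{thm:odd}]
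We work over $\R$ until the last step.

\emph{Step 1: removing the terms of arity zero.}
Consider the $L_\infty$ morphism $F=\mU^\mu\circ\Psi$. By Proposition~\ref{prop:graphformality} it has a component $F^+$ in $\fc$ and a component $F^0$ in $G$, and
\[
F^+(\xi,f)=\Phi\Upsilon_+\xi+\cdots,\qquad F^0(\xi,f)=f+\omega(\xi)+\cdots,
\]
where the dots stand for terms of order at least two. Solving order by order, we find a unique formal map $W\colon\HGC\to G$ such that
\[
F^0(\xi,W(\xi))=0.
\]
It preserves complexity, and its linear part is $-\omega$.

Put $\zeta=(\xi,W(\xi))$. Then $F(\zeta)$ is a point of the dg Lie subalgebra $\fc$, so its curvature has no component in $G$. Since $F$ is an $L_\infty$ morphism, this says that $dF^0_\zeta(\widetilde\cQ(\zeta))=0$. The partial derivative of $F^0$ with respect to $f$ is invertible, so the kernel of $dF^0_\zeta$ is the graph of $dW_\xi$. Thus $\widetilde\cQ$ is tangent to the graph of $W$. Its restriction to this graph is an $L_\infty$ structure $\HGC^W$ on $\HGC$, with curvature
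\begin{equation}\label{equ:QW}
\cQ_W(\xi)=\delta\xi+\tfrac12[\xi,\xi]-\lambda\,\rho_{W(\xi)}(\mu+x).
\end{equation}
The restriction of $F$ is an $L_\infty$ morphism
\begin{equation}\label{equ:mainmap}
\HGC^W\longrightarrow\fc
\end{equation}
with linear part $\Phi\circ\Upsilon_+$.

The last term of \eqref{equ:QW} vanishes when $\lambda=0$. Hence the structure is standard on $\fh$, and $\HGC^W=\HGC$ for even $n$. For odd $n$ the quadratic part of that term is $-\lambda\nabla\omega(\xi)$, which gives the bracket \eqref{equ:bracket}.

\emph{Step 2: extending to products.}
Choose an $\infty$-quasi-isomorphism from the $\hoe_2$ algebra $CH(\Graphs)$ to a strict dg Gerstenhaber algebra $C$. Composing it with \eqref{equ:mainmap} gives an $L_\infty$ morphism $\HGC^W\to C[1]$. Let $\fq\to\HGC^W$ be the bar-cobar resolution in the category of $L_\infty$ algebras and strict morphisms. Our morphism corresponds to a strict morphism $\fq\to C[1]$. As $C$ is commutative and its bracket is a biderivation, multiplicative extension yields strict morphisms of $\hoe_2$ algebras
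\begin{equation}\label{equ:zigzag}
S^+(\HGC^W[-1])\longleftarrow S^+(\fq[-1])\longrightarrow C.
\end{equation}
All these constructions can be carried out preserving complexity. The left arrow is a quasi-isomorphism by the K\"unneth formula. For cocycles $x_1,\dots,x_k\in\HGC$, the induced map $H(\fHGC)\to HH(\Graphs)$ sends the class of $x_1\cdots x_k$ to that of
\begin{equation}\label{equ:cup}
\Phi\Upsilon_+x_1\cup\dots\cup\Phi\Upsilon_+x_k .
\end{equation}

\emph{Step 3: the map on homology.}
Since $\Upsilon$ fixes hairless graphs, $\Upsilon_+x_i=\Upsilon(x_i-\omega(x_i))$. By Proposition~\ref{prop:graphformality}, the cocycle \eqref{equ:cup} is cohomologous in $CH(\fGraphs)$ to
\[
\Phi\Upsilon\Big(\prod_i\big(x_i-\omega(x_i)\big)\Big).
\]
The differential of $CH(\fGraphs)$ preserves the number of components without external vertices. Discarding the graphs that have such a component is therefore a chain map onto $CH(\Graphs)$. It fixes \eqref{equ:cup} and sends the last expression to $\Phi\Upsilon_+(x_1\cdots x_k)$. So \eqref{equ:zigzag} induces $\Phi\circ\Upsilon_+$ on homology.

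The chain map $\Upsilon_+$ is the identity plus terms that lower the number of hairs, and is thus invertible. By Theorem~\ref{thm:HKR}, the right arrow of \eqref{equ:zigzag} is a quasi-isomorphism. This proves Theorem~\ref{thm:odd}(2). By Lemma~\ref{lem:nowheels} it also proves Theorem~\ref{thm:even} over $\R$.

\emph{Step 4: rationality.}
The map and the two structures in Theorem~\ref{thm:odd}(1) are defined over $\Q$, so that statement follows from its real version. Theorem~\ref{thm:even} follows from its real version by Lemma~\ref{lem:descent}, applied to $\phi=\Phi$.
\end{proof}

The remainder of the section is devoted to Proposition~\ref{prop:split}.

\subsection{Trading a hair for a hairless graph}\label{sec:K}
For $f\in G$ let $K_f$ be the operator on $\ft_0$ that deletes one hair and inserts $f$ into the vertex which carried it. We sum over the hairs, and over the ways of redistributing the remaining edges and hairs of that vertex. The operators $K_f$ and $\rho_f$ have degrees $|f|-1$ and $|f|+1-n$, and $K_f$ raises complexity by the complexity of $f$. Their signs are specified in the following proof.

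\begin{lemma}\label{lem:cartan}
Let $f,g\in G$.
\begin{enumerate}
\item $K_f$ is a derivation of the Lie algebra $\ft_0$, and $K_f\mu=f$.
\item $[\delta_1,K_f]=K_{\delta f}$.
\item If $n$ is odd, then $[K_f,\nabla]=\rho_f$ and $[K_f,K_g]=0$. If in addition $|f|=1$, then $[\rho_f,K_f]=2K_{\rho_ff}$.
\end{enumerate}
The same identities hold with coefficients in a graded commutative algebra of parameters.
\end{lemma}

\begin{proof}
Fix $V$. Let $J$ be the free graded commutative algebra on the symbols $\partial_I\nabla^js$. Here $s$ has degree $n$, and $\partial_I\nabla^j$ runs over the monomials in the graded commuting variables $\partial_a$ and $\nabla$. In particular $j\leq1$ for odd $n$. The variables $\partial_a$ and $\nabla$ act on $J$ as derivations, and $s\mapsto S$ defines an algebra map $J\to\Tpoly$ compatible with them.

The evaluation of a graph in $\ft_0$ lifts to $J$: one places $\nabla^js$ at a vertex with $j$ hairs and lets the other edges act as before. It is here that $L$ has to be excluded. By Lemma~\ref{lem:faithful} the maps $\ft_0\to J$ are jointly injective as $V$ varies.

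Call a derivation of $J$ \emph{local} if it commutes with all $\partial_a$. Its values on the $\nabla^js$ determine it and can be chosen freely. Consequently
\begin{equation}\label{equ:unique}
\text{a local derivation $D$ with $Ds=0$ and $[D,\nabla]=0$ is zero.}
\end{equation}
Let $J_0\subset J$ be generated by the $\partial_Is$. For $f\in J_0$ define local derivations by
\[
\rho_fs=f,\quad[\rho_f,\nabla]=0,\qquad\qquad K_fs=0,\quad[K_f,\nabla]=\rho_f .
\]
Explicitly, $K_f\nabla^js=j\nabla^{j-1}f$ on the generators. For $f\in G$ these derivations take graphs to combinations of graphs independent of $V$, namely to the sums described above. This defines the operators on $\ft_0$ with their signs. We have $K_f\mu=K_f\nabla s=f$ and $K_fJ_0=0$.

For $f,g\in J_0$ put $u=[\rho_g,\rho_f]s\in J_0$. Then
\begin{equation}\label{equ:rhoK}
[\rho_g,\rho_f]=\rho_u,\qquad[\rho_g,K_f]=K_u .
\end{equation}
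The first identity is immediate from \eqref{equ:unique}. The second also follows from \eqref{equ:unique}, since $[\rho_g,K_f]$ kills $s$ and its commutator with $\nabla$ is $[\rho_g,\rho_f]$.

Next we express the bracket in these terms. We have $\rho_{\partial^as}=\partial^a$, and we put $P^a=K_{\partial^as}$. The map $J\to\Tpoly$ intertwines $P^a$ with $\partial/\partial p_a$. Indeed, $\partial/\partial p_a$ kills $S$, commutes with the $\partial_b$, and has commutator $\partial^a$ with $\nabla$. The formula for the Schouten bracket thus lifts to a bracket
\[
[\alpha,\beta]=\sum_a\big(\pm P^a\alpha\cdot\partial_a\beta\pm\partial_a\alpha\cdot P^a\beta\big)
\]
on $J$. On graphs it removes a hair from one argument and attaches the edge to the other, independently of $V$. By Lemma~\ref{lem:faithful} it induces the standard bracket of $\ft_0$.

Since $[\rho_f,\partial^a]=0$, equation \eqref{equ:rhoK} gives $[\rho_f,P^a]=0$. The local derivation $[K_f,P^a]$ kills $s$, and
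\[
[[K_f,P^a],\nabla]=[K_f,\partial^a]\pm[P^a,\rho_f]=0 .
\]
By \eqref{equ:unique} it vanishes. So $K_f$ commutes with all $P^a$ and $\partial_a$, and is a derivation of the bracket. This proves (1).

The operator $\delta_1$ is $\rho_g$, with $g$ a multiple of the graph with two vertices and one edge. By \eqref{equ:rhoK} we have $[\delta_1,K_f]=K_u$ for some $u\in G$. To find $u$, apply both sides to $\mu$ and use (1):
\[
u=\delta_1f+(-1)^{|f|-1}\tfrac12K_f[\mu,\mu]=\delta_1f+[\mu,f]=\delta f .
\]
This proves (2).

Let $n$ be odd. The local derivation $[K_f,K_g]$ kills $s$ and $\nabla s$, and hence is zero. If $|f|=1$, then $\rho_f$ is odd and $[\rho_f,\rho_f]s=2\rho_ff$. With \eqref{equ:rhoK} this proves (3). The argument is unchanged if $J$ is tensored with an algebra of parameters.
\end{proof}

\subsection{The change of coordinates}

\begin{proof}[Proof of Proposition~\ref{prop:split}]
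For a point $f$ of $G$, the derivation $K_f$ is nilpotent and has degree zero. Hence $e^{K_f}$ is a Lie algebra automorphism. Put $y=\mu+x$ and define
\begin{equation}\label{equ:Psi}
\Psi(\lambda L+x,f)=\lambda L+e^{K_f}y-\mu .
\end{equation}
This map preserves complexity. Its linear part is the identity, because $K_f\mu=f$, so it is invertible. Denote by
\[
E_f(g)=\sum_{i,j\geq0}\frac{K_f^{\,i}\,K_g\,K_f^{\,j}}{(i+j+1)!}
\]
the derivative of $f\mapsto e^{K_f}$ in the direction $g$. In directions $\dot x\in\fh$ and $\dot f\in G$ we have
\begin{equation}\label{equ:dPsi}
d\Psi(\dot x,\dot f)=e^{K_f}\dot x+E_f(\dot f)\,y .
\end{equation}

Put $\pi=\mu+\Psi(\xi,f)=\lambda L+e^{K_f}y$. Since $\delta_1L=0$, $[L,L]=0$ and $[L,-]=\nabla$, the curvature of $(\ft,\delta)$ at $\Psi(\xi,f)$ is
\begin{equation}\label{equ:curv}
\delta_1\pi+\tfrac12[\pi,\pi]=\delta_1e^{K_f}y+\tfrac12e^{K_f}[y,y]+\lambda\nabla e^{K_f}y .
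\end{equation}
Lemma~\ref{lem:cartan}(2) gives
\[
\delta_1e^{K_f}=e^{K_f}\delta_1+E_f(\delta f).
\]
The last term of \eqref{equ:curv} occurs only for odd $n$. In that case Lemma~\ref{lem:cartan}(3) gives $E_f(g)=e^{K_f}K_g$ and
\[
e^{-K_f}\nabla e^{K_f}=\nabla-[K_f,\nabla]+\tfrac12[K_f,[K_f,\nabla]]=\nabla-\rho_f-K_{\rho_ff},
\]
the higher commutators being zero. For either parity, \eqref{equ:curv} therefore equals
\[
e^{K_f}\Big(\delta_1y+\tfrac12[y,y]+\lambda\nabla y-\lambda\rho_fy\Big)+E_f\big(\delta f-\lambda\rho_ff\big)\,y .
\]
Finally, $\delta_1y+\frac12[y,y]+\lambda\nabla y=\delta\xi+\frac12[\xi,\xi]$. By \eqref{equ:dPsi} the curvature is $d\Psi(\widetilde\cQ(\xi,f))$, as claimed. The last assertion of the proposition is the case $\lambda=0$.
\end{proof}

\section{The Shoikhet structure and the deloopings}\label{sec:topology}

Let $Y$ be the tripod and $\Theta$ the theta graph. Let $H_k$ be the hedgehog, a $k$-gon with one hair at each vertex. The homology of $\HGC$ in loop orders at most two is listed in the introduction of \cite{FTW}. In complexities one and two it has the following basis, where the degrees are given in parentheses.
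\begin{center}
\begin{tabular}{c|c|c}
 & complexity $1$ & complexity $2$\\
\hline
$n$ even & $H_1\ (2-n)$ & $Y\ (5-2n)$\\
$n$ odd & $L\ (2-n)$ & $H_2\ (5-2n)$, \ $\nabla\Theta\ (4-2n)$
\end{tabular}
\end{center}
For odd $n$, the Shoikhet bracket $[L,L]$ is a nonzero multiple of the class $\nabla\Theta$ \cite[Section 7.1]{W}.

\begin{lemma}\label{lem:compare}
There is a complexity preserving $L_\infty$ quasi-isomorphism $\HGC^W\to\HGC'$ over $\R$ whose effect on homology is defined over $\Q$.
\end{lemma}

\begin{proof}
Two rational $L_\infty$ morphisms are constructed in \cite[Section 5]{W}. The first is a quasi-isomorphism $\fHGC'[1]\to\fc$. It is the twist by $\mu$ of an oriented formality morphism, so its linear part is $\Phi$ plus terms of smaller arity. The second is a morphism $\fHGC'[1]\to\HGC'$ whose linear part is the projection to connected graphs. Both constructions are homogeneous for complexity. Inverting the first morphism and using \eqref{equ:mainmap}, we obtain
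\[
\HGC^W\longrightarrow\fc\longrightarrow\fHGC'[1]\longrightarrow\HGC' .
\]
Each arrow is rational on homology.

A Hochschild cocycle supported in arities $<h$ is cohomologous to the image under $\Phi$ of a cocycle with fewer than $h$ hairs. This follows from the last assertion of Theorem~\ref{thm:HKR}, by induction on the top arity. Hence on homology the composite is the identity plus terms that lower the number of hairs, and it is invertible.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:shoikhet}]
For even $n$ we have $\HGC^W=\HGC$, and Lemmas~\ref{lem:compare} and~\ref{lem:descent} give the quasi-isomorphism. The statement about $M_n$ then follows from \cite{FTW}, where it is shown that for $n\geq4$ the space $M_n$ is simply connected and has rational model $\HGC'$.

For odd $n$ the homology in complexity one is spanned by $L$. The bracket $[L,L]$ is zero for the standard structure and nonzero for the Shoikhet structure, so no such quasi-isomorphism exists.
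\end{proof}

Linear inclusions $\R\subset\R^n$ define a section $S^{n-1}\to M_n$ of the evaluation map. By \cite{BW,DT}, for $n\geq 4$ the space $\Emb(\R,\R^n)$ is the loop space of the homotopy fiber of this section. That fiber is $\Omega F_n$, whence $\Emb(\R,\R^n)\simeq\Omega^2F_n$. That the space of long knots is a double loop space goes back to Salvatore \cite{Salvatore}.

\begin{proof}[Proof of Theorem~\ref{thm:knots}]
Let $\fm$ be a minimal model of $\HGC'$ over $\Q$, graded by complexity. Its subspace $\fm'=H(\fk_n)$ is an $L_\infty$ ideal, because an operation with one argument in $\fm'$ takes values in complexity at least three. The quotient is spanned by $H_1$ for even $n$, and by $L$ and $[L,L]\neq0$ for odd $n$. In both cases it is the minimal model of $S^{n-1}$. Thus $\fm'$ models the homotopy fiber of a map
\[
q\colon(M_n)_\Q\to S^{n-1}_\Q .
\]

We claim that $q$ is the rationalized evaluation map, up to a self-equivalence of the sphere. A graph of complexity $c$ with at least trivalent vertices satisfies $v+h\leq2c$. It can therefore contribute to $\pi_k(M_n)\otimes\Q$ only if $k\geq(n-3)c+2$. Together with the table, this shows that the first nonzero rational homotopy group of $M_n$ is $\pi_{n-1}\otimes\Q=\Q$. Both $q$ and the evaluation map are nonzero on it, the latter because it has a section. After rescaling, the two maps agree on $H^{n-1}$.

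For even $n$ this proves the claim, as $S^{n-1}_\Q=K(\Q,n-1)$. For odd $n$ the only further obstruction to a homotopy lies in $H^{2n-3}(M_n;\Q)$. In this case $n\geq5$, and complexities $c\geq3$ contribute only in degrees $k\geq3n-7>2n-3$. So in degrees $\leq 2n-3$ the Sullivan minimal model of $M_n$ has three generators $a,b,b'$, of degrees $n-1$, $2n-4$ and $2n-3$, and $db'=a^2$. Hence $H^{2n-3}(M_n;\Q)=0$, and the claim follows. Thus $\fm'$ is a model of $F_n$.

Since $\fk_n\subset\fh$, the standard dg Lie algebra $\fk_n\otimes\R$ is an $L_\infty$ subalgebra of $\HGC^W$. Lemma~\ref{lem:compare} gives an $L_\infty$ morphism $\fk_n\otimes\R\to\fm\otimes\R$ that is injective and rational on homology. For reasons of degree and complexity it takes values in $\fm'\otimes\R$. Comparing dimensions in each complexity, we see that it is a quasi-isomorphism onto $\fm'\otimes\R$. Lemma~\ref{lem:descent} completes the proof.
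\end{proof}

\section{Examples of brackets for odd $n$}\label{sec:examples}

Let $n$ be odd. For a cocycle $x\in\HGC$ write $\widehat x=\Phi\Upsilon_+x\in HH(\Pois_n)$.

\subsection{Two hedgehogs}
It is pointed out in \cite[Section 7.3]{W} that already the Shoikhet bracket of $H_4$ and $H_2$ involves the four-loop terms of Shoikhet's series. By Theorem~\ref{thm:odd}, for all $k,l\geq1$,
\[
[\widehat H_{2k},\widehat H_{2l}]=\Phi\Upsilon_+[H_{2k},H_{2l}].
\]
The standard bracket on the right involves at most two graphs, obtained by attaching a hair of either hedgehog to a vertex of the other.

\subsection{The line and a hedgehog}
Every vertex of $H_{2k}$ already carries a hair, so the standard bracket $[L,H_{2k}]=\nabla H_{2k}$ is zero. The following result shows that the correction in \eqref{equ:bracket} is nonzero in infinitely many complexities. The case $k=1$ is in \cite[Section 7.2]{W}; see also \cite{Sakai}.

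\begin{prop}
For every $k\geq1$ we have $[\widehat L,\widehat H_{2k}]=-\Phi\nabla\omega(H_{2k})\neq0$ in $HH(\Pois_n)$.
\end{prop}

\begin{proof}
The equality follows from \eqref{equ:bracket}, since $\Upsilon_+$ fixes graphs with one hair. In loop orders at least two, adding a hair is injective on $H(G)$ \cite{TW}. It thus suffices to show that $\omega(H_{2k})$ is not exact.

Up to degree shifts the complexes depend only on the parity of $n$, so we may take $n=3$. Let $V=\mathfrak{sl}_2[1]$, and specialize $S$ to the cubic function encoding the Lie bracket. Then $\{S,S\}=0$ and $Q$ vanishes at the origin. Hence evaluation at $z=0$ vanishes on $\delta G$. The hedgehog $H_{2k}$ evaluates to a nonzero multiple of $C^k$, where $C$ is the quadratic Casimir polynomial in the variables $p_a$. Duflo's operator $\Upsilon$ acts as $\sum_{j\geq 0}\Delta^j/(2j+1)!$, where $\Delta$ is a nonzero multiple of the invariant Laplacian in these three variables. So $\omega(H_{2k})$ evaluates to a nonzero multiple of $\Delta^kC^k$. Up to normalization $\Delta C^j=2j(2j+1)C^{j-1}$, and therefore $\Delta^kC^k\neq0$.
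\end{proof}

\begin{thebibliography}{99}

\bibitem{BLT} D. Bar-Natan, T. T. Q. Le and D. P. Thurston, \emph{Two applications of elementary knot theory to Lie algebras and Vassiliev invariants}, Geom. Topol. 7 (2003).

\bibitem{BW} P. Boavida de Brito and M. Weiss, \emph{Spaces of smooth embeddings and configuration categories}, J. Topol. 11 (2018).

\bibitem{CR1} D. Calaque and C. A. Rossi, \emph{Lectures on Duflo isomorphisms in Lie algebra and complex geometry}, European Mathematical Society, 2011.

\bibitem{CR2} D. Calaque and C. A. Rossi, \emph{Compatibility with cap-products in Tsygan's formality and homological Duflo isomorphism}, arXiv:0805.3444.

\bibitem{CVdB} D. Calaque and M. Van den Bergh, \emph{Hochschild cohomology and Atiyah classes}, Adv. Math. 224 (2010), arXiv:0708.2725.

\bibitem{CF} A. S. Cattaneo and G. Felder, \emph{Relative formality theorem and quantisation of coisotropic submanifolds}, Adv. Math. 208 (2007).

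\bibitem{DW} V. Dolgushev and T. Willwacher, \emph{Operadic twisting -- with an application to Deligne's conjecture}, J. Pure Appl. Algebra 219 (2015).

\bibitem{DT} J. Ducoulombier and V. Turchin, \emph{Delooping the functor calculus tower}, Proc. London Math. Soc. 124 (2022).

\bibitem{FTW} B. Fresse, V. Turchin and T. Willwacher, \emph{The rational homotopy of mapping spaces of $E_n$ operads}, arXiv:1703.06123.

\bibitem{KWZ} A. Khoroshkin, T. Willwacher and M. \v{Z}ivkovi\'c, \emph{Differentials on graph complexes II: hairy graphs}, arXiv:1508.01281.

\bibitem{K1} M. Kontsevich, \emph{Deformation quantization of Poisson manifolds}, Lett. Math. Phys. 66 (2003).

\bibitem{K2} M. Kontsevich, \emph{Operads and motives in deformation quantization}, Lett. Math. Phys. 48 (1999).

\bibitem{LTV} P. Lambrechts, V. Turchin and I. Voli\'c, \emph{The rational homology of spaces of long knots in codimension $>2$}, Geom. Topol. 14 (2010).

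\bibitem{LV} P. Lambrechts and I. Voli\'c, \emph{Formality of the little $N$-disks operad}, Mem. Amer. Math. Soc. 230 (2014).

\bibitem{LSX} H.-Y. Liao, M. Sti\'enon and P. Xu, \emph{Formality theorem for differential graded manifolds}, C. R. Math. Acad. Sci. Paris 356 (2018).

\bibitem{LodV} J.-L. Loday and B. Vallette, \emph{Algebraic operads}, Springer, 2012.

\bibitem{MT} D. Manchon and C. Torossian, \emph{Cohomologie tangente et cup-produit pour la quantification de Kontsevich}, arXiv:math/0106205.

\bibitem{Moriya} S. Moriya, \emph{Multiplicative formality of operads and Sinha's spectral sequence for long knots}, Kyoto J. Math. 55 (2015).

\bibitem{Sakai} K. Sakai, \emph{Poisson structures on the homology of the space of knots}, arXiv:math/0608326.

\bibitem{Salvatore} P. Salvatore, \emph{Knots, operads and double loop spaces}, arXiv:math/0608490.

\bibitem{ST} P. A. Songhafouo Tsopm\'en\'e, \emph{Formality of Sinha's cosimplicial model for long knots spaces and the Gerstenhaber algebra structure of homology}, arXiv:1210.2561.

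\bibitem{Sullivan} D. Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. IH\'ES 47 (1977).

\bibitem{Turchin} V. Turchin, \emph{Hodge decomposition in the homology of long knots}, arXiv:0812.0204.

\bibitem{TW} V. Turchin and T. Willwacher, \emph{Commutative hairy graphs and representations of $\mathrm{Out}(F_r)$}, arXiv:1603.08855.

\bibitem{W} T. Willwacher, \emph{Deformation quantization and the Gerstenhaber structure on the homology of knot spaces}, arXiv:1506.07078.

\bibitem{Wgrt} T. Willwacher, \emph{M. Kontsevich's graph complex and the Grothendieck--Teichm\"uller Lie algebra}, Invent. Math. 200 (2015), arXiv:1009.1654.

\bibitem{Wpre} T. Willwacher, \emph{Pre-Lie pairs and triviality of the Lie bracket on the twisted hairy graph complexes}, arXiv:1702.04504.

\end{thebibliography}
\end{document}
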